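\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newenvironment{proof}{\par\noindent{\bf Proof.}~}{\hfill\rule{2mm}{2mm}\medskip}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\title{Testing Eulerian Orientations with a Subpolynomial\\ Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

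\maketitle

\begin{abstract}
We study the query complexity of testing whether an orientation of a known graph with $m$ edges is Eulerian. The known tests for this {\em massively parametrized property} on general graphs are adaptive and make $m^{\Omega(1)}$ queries, and Fischer, Lachish, Matsliah, Newman and Yahalom asked whether there is a sublinear non-adaptive one. We prove that every graph admits a non-adaptive $\epsilon$-test with $2^{O(\sqrt{\epsilon^{-1}\log m\log\log m})}$ queries, which is $m^{o(1)}$ for every fixed $\epsilon$. For $1$-sided error we give a non-adaptive test with $O(\epsilon^{-2}\sqrt{\Delta m}\log^3 m)$ queries, where $\Delta$ is the maximum degree. On the other hand, we construct graphs of maximum degree $6$ for which every $1$-sided test, adaptive or not, makes $\Omega(\sqrt m/\log^3m)$ queries. This determines the $1$-sided query complexity for bounded degree graphs up to logarithmic factors. It was previously known only to lie between $\Omega(\log m)$ and $\tilde O(m^{2/3})$.
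\end{abstract}

\section{Introduction}

{\em Property Testing} asks how much of an input has to be read in order to tell whether it has a given property or is far from having it. An {\em $\epsilon$-test} is a randomized algorithm that queries individual positions of the input. It should accept inputs that have the property, and reject those in which more than an $\epsilon$ fraction of the positions must be changed to obtain it. The test is {\em $1$-sided} if it never rejects an input with the property, and {\em non-adaptive} if it chooses all of its queries before seeing any answer. The area originates in \cite{BLR,RS,GGR}.

In a {\em massively parametrized} problem the property is specified by an object that is as large as the input, and that is given to the algorithm for free; see the survey \cite{NewmanSurvey}. This object can be a branching program \cite{Newman02} or a read-once formula \cite{FGL}. In the {\em orientation model} of Halevy, Lachish, Newman and Tsur \cite{HLNT} it is an undirected graph $G$ with $m$ edges. The input is then an orientation of $G$, a query reveals the direction of one edge, and distance is measured by the fraction of edges that have to be reversed. Some global properties, such as the existence of a directed path from $s$ to $t$, can be tested in this model with a number of queries that depends only on $\epsilon$ \cite{CFLMN}.

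An orientation is {\em Eulerian} if the in-degree of every vertex equals its out-degree. The definition is local, but one unbalanced vertex can force the reversal of a very long path, and so an orientation that is far from Eulerian may have very few unbalanced vertices. Fischer, Lachish, Matsliah, Newman and Yahalom \cite{FLMNY} made a detailed study of this property. For fixed $\epsilon$ they gave an adaptive $2$-sided test for general graphs, whose query complexity is a fixed power of $m$ with exponent below $1$. For bounded degree graphs their tests, both $1$-sided and $2$-sided, make $\tilde O(m^{2/3})$ queries. Their lower bounds for $2$-sided tests are $\Omega(\log\log m)$ in the adaptive case and $\Omega(\sqrt{\log m/\log\log m})$ in the non-adaptive one. For $1$-sided tests they proved a bound of $\Omega(m)$ in general, and for bounded degree graphs bounds of $\Omega(\log m)$ (adaptive) and $\Omega(m^{1/4})$ (non-adaptive). They asked whether a sublinear non-adaptive test exists. Their tests were later applied to stationary distributions of random walks \cite{CKP}, but we know of no improvement to these bounds.

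In this paper we answer the question about non-adaptive tests, and show that the $2$-sided query complexity is not polynomial in $m$ at all. We also find the $1$-sided query complexity for bounded degree graphs, up to logarithmic factors.

Our approach has parallels in the work of Fischer, Goldhirsh and Lachish \cite{FGL} on read-once formulas. Their algorithms sample sub-formulas according to weight. At a general gate they separate a bounded number of {\em heavy} children from the {\em light} ones, placing the threshold at a gap in the weights so that the error it causes is negligible. They then check whether the values found for the children are consistent with the gate. The recursion is shallow because one of its parameters changes geometrically. A graph comes with no gates, and our main task is to create them. A gate will be a set of vertices whose boundary edges are grouped into a few bundles, one for each heavy center, and checking it means comparing the net flows in the bundles with those that a circulation could have. Light vertices are passed on to a shallow recursion.

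Section \ref{sec:prelim} contains preliminaries, and ends with the structural lemma on which both of our tests rely. It provides $O(\log m)$ fixed sets of edges, such that every far orientation forces too much flow through some cut by its values on one of these sets alone. The use of overloaded cuts as witnesses, and of a partition into expanders, goes back to \cite{FLMNY}. In Section \ref{sec:onesided} we deduce the $1$-sided test.

In Section \ref{sec:subpoly} we prove the subpolynomial upper bound. There are too many candidate cuts to estimate them all, so we use the minimax theorem to assume that the overloaded cut is drawn from a known distribution. This turns the graph into a metric space, in which the gates are constructed. Such a passage from cuts to metrics appears in work on oblivious routing and vertex sparsification \cite{Racke,Moitra}, and the ball growing that we use is that of \cite{Awerbuch,LR,GVY}. Running times are discussed briefly in Section \ref{sec:running}.

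In Section \ref{sec:lower} we prove the lower bound for $1$-sided tests. As in the lower bound of \cite{FGL}, violations of a balance condition are hidden at random levels. Here every violation gets a level of its own, and we show that adaptivity does not help in locating any of them.

We do not determine the $2$-sided query complexity exactly. In particular, it remains open whether a polylogarithmic number of queries suffices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is an undirected graph with $m$ edges and maximum degree $\Delta$. Parallel edges are allowed, but loops and isolated vertices are not. All degrees are even, since otherwise there is no Eulerian orientation. In particular $|V|\le m$. Logarithms are in base $2$, we assume that $0<\epsilon<1$, and we set $L=\lceil\log (2m)\rceil$ and $[Q]=\{1,\dots,Q\}$.

For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$, and let $\vol(S)$ be the sum of the degrees in $G$ of the vertices of $S$. For a partition $\cP$ of $V$, let $\cut(\cP)$ be the set of edges joining different parts.

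\subsection{Orientations, flows and testing}

We fix a reference direction for every edge.

\begin{definition}[Flows]
A {\em flow} is a vector $f\in\mathbb{R}^E$, where $f_e$ is the amount sent along $e$ in its reference direction. For $F\subseteq E$ and $S\subseteq V$, we denote by $f_F(S)$ the net amount that leaves $S$ through the edges of $F\cap\partial S$. We write $f(S)=f_E(S)$ and $\dv f(v)=f(\{v\})$, so that $f(S)=\sum_{v\in S}\dv f(v)$. A {\em circulation} is a flow with $\dv f=0$, and $\cC$ is the set of circulations $y$ with $\|y\|_\infty\le 1$.
\end{definition}

An orientation is a flow $x\in\{-1,1\}^E$, and it is Eulerian exactly when it is a circulation. A vertex $v$ is {\em unbalanced} if $\dv x(v)\ne0$. We say that $x$ is {\em $\epsilon$-far} if it differs from every Eulerian orientation on more than $\epsilon m$ edges.

\begin{definition}[$\epsilon$-test]
An {\em $\epsilon$-test for $G$} is a randomized algorithm that knows $G$ and queries coordinates of an orientation $x$. It accepts with probability at least $2/3$ if $x$ is Eulerian, and rejects with probability at least $2/3$ if $x$ is $\epsilon$-far.
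\end{definition}

Our results are collected in the following theorem.

\begin{theorem}[Main Theorem]
The following hold.
\begin{itemize}
\item Every $G$ has a non-adaptive $\epsilon$-test with $2^{O(\sqrt{\epsilon^{-1}\log m\log\log m})}$ queries (Theorem \ref{thm:main}).
\item Every $G$ has a non-adaptive $1$-sided $\epsilon$-test with $O(\epsilon^{-2}\sqrt{\Delta m}\log^3m)$ queries (Theorem \ref{thm:onesided}).
\item There is an infinite family of graphs of maximum degree $6$ for which every $1$-sided $\frac1{3000}$-test, even an adaptive one, makes $\Omega(\sqrt m/\log^3m)$ queries (Theorem \ref{thm:lower}).
\end{itemize}
\end{theorem}

All the implied constants are absolute.

\subsection{Basic handling of flows}

Two standard facts allow us to work with real valued flows.

\begin{lemma}\label{lem:integral}
Let $x$ be an orientation and let $y\in\cC$. If $\|x-y\|_1\le2\epsilon m$, then $x$ is not $\epsilon$-far. If $y$ agrees with $x$ on a set $F\subseteq E$, then so does some Eulerian orientation.
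\end{lemma}

\begin{proof}
The map $y\mapsto u=(y+\mathbf 1)/2$ takes $\cC$ to the polytope defined by $0\le u\le 1$ and $\dv u=(\dv\mathbf 1)/2$. The right hand side is integral because the degrees are even. Incidence matrices of digraphs are totally unimodular, so this polytope has integral vertices \cite{Schrijver}. Thus $y$ is a convex combination of Eulerian orientations. The first claim follows because $\|x-y\|_1=\sum_e(1-x_ey_e)$ is affine on $\cC$. The second follows because all orientations in the combination agree with $y$ wherever $y_e=\pm1$.
\end{proof}

\begin{lemma}\label{lem:dual}
Let $x$ be an orientation, $Z\subseteq E$ and $c\ge1$. Suppose that $x_Z(S)-c|\partial S\setminus Z|\le D$ for all $S\subseteq V$. Then there is a flow $g$ that agrees with $x$ on $Z$, with $\|g\|_\infty\le c$ and $\|\dv g\|_1\le2D$.
\end{lemma}

\begin{proof}
The entries of $\dv g$ sum to zero, so $\|\dv g\|_1=2\max_{\psi\in[0,1]^V}\langle\psi,\dv g\rangle$. By the minimax theorem we may fix $\psi$ before minimizing over the admissible $g$. With $S_t=\{v:\psi(v)>t\}$, the minimum of $\langle\psi,\dv g\rangle$ is
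$$\sum_{e=(u,v)\in Z}x_e(\psi(u)-\psi(v))-c\sum_{(u,v)\in E\setminus Z}|\psi(u)-\psi(v)|=\int_0^1\big(x_Z(S_t)-c|\partial S_t\setminus Z|\big)\,dt\le D .$$
\end{proof}

\subsection{Expanding partitions and farness}

\begin{definition}[Expanding partition]
A partition $\cP$ of $V$ is {\em $\phi$-expanding} if for every $K\in\cP$ and $S\subseteq K$, there are at least $\phi\min\{\vol(S),\vol(K\setminus S)\}$ edges between $S$ and $K\setminus S$.
\end{definition}

The following is the usual expander decomposition (see \cite{KVV}), applied once for every scale.

\begin{observation}\label{ob:levels}
There are partitions $\cP_0,\dots,\cP_L$ such that $\cP_i$ is $2^{-i}$-expanding, and the sets $Z_i=\cut(\cP_i)$ satisfy $E=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_L=\emptyset$ and $|Z_i|\le4Lm2^{-i}$.
\end{observation}

\begin{proof}
Let $\cP_L$ consist of the connected components, and let $\cP_0$ consist of singletons. For $i=L-1,\dots,1$, obtain $\cP_i$ from $\cP_{i+1}$ by splitting parts along cuts that violate $2^{-i}$-expansion, until none is left. Pay for every split by charging $2^{-i}\deg(v)$ to each vertex $v$ on the side of smaller volume. The volume of the part containing $v$ is at least halved whenever $v$ is charged, so this happens at most $L$ times. Hence $|Z_i\setminus Z_{i+1}|\le 2Lm2^{-i}$, and the bound follows by summation.
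\end{proof}

We fix these partitions from now on. The next lemma says that inside an expander, a little spare capacity makes every possible correction a cheap one. Its proof is the familiar argument that augmenting paths are short in the presence of expansion (compare \cite{SW}).

\begin{lemma}\label{lem:repair}
Let $0<\phi,\eta\le1$ and $1\le c\le2$, and let $\cP$ be $\phi$-expanding. Let $f,g$ be flows that agree on $\cut(\cP)$, with $\|f\|_\infty,\|g\|_\infty\le c$. Then there is a flow $f'$ that agrees with them on $\cut(\cP)$, such that $\|f'\|_\infty\le c+\eta$, $\dv f'=\dv g$, and
$$\|f'-f\|_1\le\frac{8L}{\eta\phi}\|\dv f-\dv g\|_1 .$$
\end{lemma}

\begin{proof}
Set $H=8L/(\eta\phi)$. Among the flows that agree with $f$ on $\cut(\cP)$ and are bounded by $c+\eta$, let $f'$ minimize $\|f'-f\|_1+H\|\dv f'-\dv g\|_1$. Since $f$ is one of the candidates, it is enough to prove that $\dv f'=\dv g$.

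Suppose otherwise. As $(g-f')(K)=0$ for every $K\in\cP$, there is a part $K$ for which both $U=\{v\in K:\dv f'(v)<\dv g(v)\}$ and $U'=\{v\in K:\dv f'(v)>\dv g(v)\}$ are non-empty. An edge inside $K$ is {\em usable} in a given direction if $f'$ sends less than $c+\eta$ along it in that direction. Let $B_j$ be the set of vertices reachable from $U$ by at most $j$ usable steps.

Assume that $B_j\cap U'=\emptyset$, so that $(g-f')(B_j)>0$. Only the edges from $B_j$ to $K\setminus B_j$ contribute to this quantity. Those that are usable outwards contribute at most $2c+\eta\le5$ each, and the others contribute at most $-\eta$ each. Therefore at least an $\eta/6$ fraction of them are usable outwards. If in addition $\vol(B_j)\le\vol(K)/2$, expansion gives $\vol(B_{j+1})\ge(1+\eta\phi/6)\vol(B_j)$.

For $r=\lceil6L/(\eta\phi)\rceil$ we have $(1+\eta\phi/6)^r\ge2^L>m$. So $B_r$ either meets $U'$ or has volume larger than $\vol(K)/2$. Symmetrically, the set of vertices from which $U'$ is reachable by at most $r$ usable steps either meets $U$ or has volume larger than $\vol(K)/2$. In all cases there is a usable path from $U$ to $U'$ of length at most $2r$. Sending a small amount $\theta>0$ along it adds at most $2r\theta$ to the first term of the objective, and subtracts $2H\theta$ from the second. Since $r<H$, this contradicts the choice of $f'$.
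\end{proof}

For the rest of the paper we set $\gamma=\epsilon^2/(100L^3)$.

\begin{lemma}[Overloaded cut]\label{lem:overload}
If $x$ is $\epsilon$-far, then there are a level $0\le i<L$ and a set $S\subseteq V$ such that
\begin{equation}\label{eq:overload}
x_{Z_i}(S)-(1+\epsilon/2)\,|\partial S\setminus Z_i|\ge\gamma m2^{-i}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are no such $i$ and $S$, and set $c=1+\epsilon/2$ and $\eta=\epsilon/(2L)$. For each $i<L$, Lemma \ref{lem:dual} gives a flow $g_i$ that agrees with $x$ on $Z_i$, with $\|g_i\|_\infty\le c$ and $\|\dv g_i\|_1\le2\gamma m2^{-i}$. Note that $g_0=x$, and set $g_L=0$.

We construct flows $f_0,\dots,f_L$, such that $f_i$ agrees with $x$ on $Z_i$, $\|f_i\|_\infty\le c+i\eta$ and $\dv f_i=\dv g_i$. Start with $f_0=x$. The flows $f_i$ and $g_{i+1}$ agree on $Z_{i+1}$, so Lemma \ref{lem:repair} applied to $\cP_{i+1}$ provides $f_{i+1}$, with
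$$\|f_{i+1}-f_i\|_1\le\frac{8L2^{i+1}}{\eta}\cdot3\gamma m2^{-i}=\frac{48L\gamma m}{\eta}.$$
Thus $f_L$ is a circulation bounded by $1+\epsilon$, and $\|f_L-x\|_1\le96L^3\gamma m/\epsilon\le\epsilon m$. The flow $y=f_L/(1+\epsilon)$ is in $\cC$ and satisfies $\|y-x\|_1\le2\epsilon m$. By Lemma \ref{lem:integral}, $x$ is not $\epsilon$-far.
\end{proof}

\section{Upper Bound for 1-Sided Tests}\label{sec:onesided}

If the level in Lemma \ref{lem:overload} is high, then $Z_i$ is small enough to be read in full. If it is low, then unbalanced vertices are frequent enough to be found by sampling. Algorithm \ref{alg:onesided} covers both cases.

\begin{algorithm}[H]
\caption{}\label{alg:onesided}
\textbf{Input:} graph $G$, parameter $\epsilon$, oracle to $x$.\\
\textbf{Output:} ``accept'' or ``reject''.
\begin{algorithmic}[1]
\STATE $i^*\longleftarrow$ the smallest integer for which $2^{i^*}\ge\sqrt{m/\Delta}$
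\STATE Query all edges of $Z_{i^*}$\label{line:readZ}
\STATE Draw $\lceil4\gamma^{-1}\sqrt{m/\Delta}\rceil$ independent vertices, each with probability proportional to its degree, and query all of their edges\label{line:vertices}
\STATE {\bf if} some Eulerian orientation agrees with all answers {\bf then} accept {\bf else} reject
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:onesided}
Algorithm \ref{alg:onesided} is a non-adaptive $1$-sided $\epsilon$-test for $G$, and its query complexity is $O(\epsilon^{-2}\sqrt{\Delta m}\log^3m)$.
\end{theorem}

\begin{proof}
The algorithm is non-adaptive and accepts every Eulerian orientation. Line \ref{line:readZ} makes at most $4L\sqrt{\Delta m}$ queries, and Line \ref{line:vertices} makes $O(\gamma^{-1}\sqrt{\Delta m})$ queries.

Let $x$ be $\epsilon$-far, and take $i$ and $S$ from Lemma \ref{lem:overload}. Every orientation $x'$ that agrees with $x$ on $Z_i$ has $x'(S)\ge x_{Z_i}(S)-|\partial S\setminus Z_i|\ge\gamma m2^{-i}$, and so is not Eulerian. If $i\ge i^*$, then $Z_i\subseteq Z_{i^*}$ and the algorithm rejects. If $i<i^*$, then $x(S)\ge\gamma\sqrt{\Delta m}$, so the unbalanced vertices have volume at least $\gamma\sqrt{\Delta m}$. In this case Line \ref{line:vertices} finds one of them with probability at least $1-e^{-2}$.
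\end{proof}

\section{Subpolynomial Upper Bound for General Graphs}\label{sec:subpoly}

We now allow $2$-sided error, and replace the reading of $Z_i$ by the estimation of a few averages. We may assume that $\epsilon\ge(\log L)/L$, since otherwise the bound that we claim allows us to read the entire input. We may also assume that $G$ has an $\epsilon$-far orientation. The parameters of this section are
$$k=\Big\lceil\sqrt{\epsilon L/\log L}\Big\rceil,\qquad Q=\lfloor m^{1/k}\rfloor+1,\qquad\alpha=\epsilon/24,\qquad R=(k+2)^{1/\alpha},$$
$$J=13LkR/\alpha,\qquad b=200L^4/\epsilon,\qquad\beta=\frac{\epsilon}{8LbJ^k}.$$
Here $k$ is the depth of the recursion, $Q$ bounds the number of children of a gate, and $J$ is the factor by which one round of the recursion may increase the number of cut edges.

\begin{observation}\label{ob:params}
Both $\log Q$ and $\log(1/\beta)$ are $O(\sqrt{\epsilon^{-1}L\log L})$.
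\end{observation}

\begin{proof}
We have $\log Q\le1+L/k$. Since $k\le L$, both $\log J$ and $\log b$ are $O(\epsilon^{-1}\log L)$, and so $\log(1/\beta)=O(k\epsilon^{-1}\log L)$. By the assumption on $\epsilon$ we have $\sqrt{\epsilon L/\log L}\le k\le2\sqrt{\epsilon L/\log L}$, which gives both bounds.
\end{proof}

\subsection{Gates}

\begin{definition}[Gate, profile and violation]
A {\em gate} $\Gamma$ consists of a set $A\subseteq V$ with $\partial A\neq\emptyset$, and a partition of $\partial A$ into $Q$ possibly empty {\em bundles} $F_1,\dots,F_Q$. The {\em profile} of a flow $f$ is the vector
$$f^\Gamma=\frac1{|\partial A|}\big(f_{F_1}(A),\dots,f_{F_Q}(A)\big).$$
The {\em legal profiles} are the members of $\cC^\Gamma=\{y^\Gamma:y\in\cC\}$. The {\em violation} $\viol_\Gamma(x)$ of an orientation $x$ is the $\ell_1$ distance between $x^\Gamma$ and $\cC^\Gamma$.
\end{definition}

The set $\cC^\Gamma$ depends only on $G$ and $\Gamma$, and takes the place of the truth table of the gate. Since $0\in\cC$ we always have $\viol_\Gamma(x)\le1$, and an Eulerian orientation has violation $0$. A profile has only $Q$ coordinates, so it can be estimated by sampling however large the gate is. The following lemma, which we prove in Section \ref{sec:heavy}, says that checking a random gate is enough.

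\begin{lemma}\label{lem:gates}
There is a distribution $\cD$ over gates, depending only on $G$ and $\epsilon$, such that $\E_{\Gamma\sim\cD}[\viol_\Gamma(x)]\ge\beta$ for every $\epsilon$-far orientation $x$.
\end{lemma}

\subsection{Heavy and light vertices}\label{sec:heavy}

Suppose that the overloaded cut $S$ is random, and give each edge a length equal to the probability that it belongs to $\partial S$. Two vertices that are close to each other are then rarely separated by $S$. We would therefore like to bundle the boundary edges of a gate according to their nearest center, using at most $Q$ centers. The difficulty is that gates of small radius have large boundaries, so that the total distance from the boundary edges to the centers need not be small. We overcome it by stopping the growth of the gates at a radius where there is a gap in the distribution of the lengths. The tool for this is the standard ball growing argument \cite{Awerbuch,LR,GVY}.

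\begin{observation}\label{ob:ball}
Consider a graph with non-negative edge lengths of total at most $M$, and a non-empty set $C$ of its vertices. Let $A_r$ be the set of vertices within distance $r$ of $C$, let $N(r)$ be the number of edges leaving $A_r$, and let $\len(r)$ be the total length of the edges with at least one endpoint in $A_r$. Let $s>0$ and $0\le r_1<r_2$, and let $\theta$ be a positive continuous function with $\int_{r_1}^{r_2}\theta(r)\,dr>\ln(1+M/s)$. Then some $r\in[r_1,r_2]$ satisfies $N(r)\le\theta(r)(\len(r)+s)$.
\end{observation}

\begin{proof}
Set $w(r)=s+\int_0^rN(t)\,dt$. The radii $t$ for which a given edge leaves $A_t$ form an interval that is no longer than the edge. Hence $s\le w(r)\le s+\len(r)\le s+M$. If the claim fails, then $(\ln w)'>\theta$ at all but finitely many points of $[r_1,r_2]$. This gives $w(r_2)/w(r_1)>1+M/s$, a contradiction.
\end{proof}

For a set $A$ and an edge $e\in\partial A$, we denote by $e_A$ the endpoint of $e$ that lies in $A$.

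\begin{lemma}\label{lem:decomp}
Let $M>0$, and let $\cP$ be a partition of $V$ with $|\cut(\cP)|\le bM$. Suppose that the edges inside the parts of $\cP$ have non-negative lengths of total at most $M$, and let $\dist$ denote shortest path distance along these edges. Then there are a refinement $\cA$ of $\cP$ and a map $c:V\to V$, such that $c$ takes at most $Q$ values on each part of $\cA$, and
$$|\cut(\cA)|\le bJ^kM,\qquad\qquad\sum_{A\in\cA}\ \sum_{e\in\partial A}\dist(e_A,c(e_A))\le3\alpha M .$$
\end{lemma}

\begin{proof}
We refine $\cP$ in $k$ rounds. Each part is either {\em active} or {\em finished}, and initially all parts are active. Finished parts are never changed again. At the beginning of round $j$, every active part will have at most $m/Q^{j-1}$ vertices, and the current partition will cut at most $b_jM$ edges, where $b_j=bJ^{j-1}$. This holds for $j=1$.

In round $j$, let $G_j$ be the disjoint union of the graphs induced on the active parts, and set $\rho=\alpha/(4kRb_j)$. Call a vertex of $G_j$ {\em heavy} if the ball of radius $\rho$ around it in $G_j$ has more than $m/Q^j$ vertices, and {\em light} otherwise.

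\medskip\noindent{\em Heavy vertices.} Choose a maximal set $C$ of heavy vertices whose balls of radius $\rho$ are pairwise disjoint. Each active part contains at most $Q$ members of $C$, and each heavy vertex is within distance $2\rho$ of $C$. If $C$ is empty, we skip this step. Otherwise apply Observation \ref{ob:ball} to $G_j$ and $C$, with $s=M/k$ and $\theta(r)=\alpha/r$ on the interval $[2\rho,2\rho R]$. The integral of $\theta$ is $\ln(k+2)$, so we obtain a radius $r$ in this interval for which
\begin{equation}\label{eq:gap}
r\cdot N(r)\le\alpha(\len(r)+M/k).
\end{equation}
The non-empty intersections of $A_r$ with the active parts become finished parts. For $v\in A_r$, let $c(v)$ be a member of $C$ nearest to $v$ in $G_j$, so that $\dist(v,c(v))\le r$. By (\ref{eq:gap}), this step cuts $N(r)\le2\alpha M/r\le M/\rho$ new edges.

\medskip\noindent{\em Light vertices.} All remaining vertices of $G_j$ are light. As long as any remain, choose one and apply Observation \ref{ob:ball} to it in the remaining graph, with $s=M/m$ and $\theta=L/\rho$ on $[0,\rho]$. Remove the resulting ball and make it an active part for the next round. This part lies in the ball of radius $\rho$ around a light vertex, so it has at most $m/Q^j$ vertices. There are at most $m$ such parts, and each edge length is counted for at most one of them. So this step cuts at most $2LM/\rho$ new edges.

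\medskip
The number of edges cut after the round is at most $b_jM+3LM/\rho=b_jM(1+12LkR/\alpha)\le b_{j+1}M$, as required. In round $k$ all active vertices are heavy, because $m/Q^k<1$. Hence after this round all parts are finished, and we take them as $\cA$.

It remains to bound the sum of the distances. Consider the pairs $(A,e)$ in which $A$ was finished in round $j$ and $e\in\partial A$. In at most $2b_jM$ of them, $e$ was already cut before round $j$. These contribute at most $2b_jM\cdot2\rho R=\alpha M/k$. There are $N(r)$ other pairs, and by (\ref{eq:gap}) they contribute at most $\alpha(\len(r)+M/k)$. The edges counted in $\len(r)$ have a finished endpoint, and so do not appear in $G_{j+1}$. Thus the terms $\len(r)$ of all rounds add up to at most $M$, and the whole sum is at most $3\alpha M$.
\end{proof}

\begin{lemma}\label{lem:onegate}
For every distribution over $\epsilon$-far orientations $x$, there is a gate $\Gamma$ such that $\E_x[\viol_\Gamma(x)]\ge\beta$.
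\end{lemma}

\begin{proof}
For each $\epsilon$-far $x$, fix a level and a set $S=S(x)$ as in Lemma \ref{lem:overload}. Some level $i$ occurs with probability at least $1/L$. Until the last line of the proof we condition on this level, and write $Z=Z_i$ and $D=\gamma m2^{-i}$.

Give each edge $e\notin Z$ the length $\Pr[e\in\partial S]$. A union bound along a shortest path shows that $S$ separates two vertices $u,v$ with probability at most $\dist(u,v)$. Set $M=\E|\partial S\setminus Z|+2D/\epsilon$, which is at least the total length. By (\ref{eq:overload}),
\begin{equation}\label{eq:gain}
\E\big[x_Z(S)-|\partial S\setminus Z|\big]\ge\frac\epsilon2\,\E|\partial S\setminus Z|+D=\frac{\epsilon M}2 .
\end{equation}
Also $|Z|\le4LD/\gamma\le(2L\epsilon/\gamma)M=bM$. So we can apply Lemma \ref{lem:decomp} to $\cP_i$, and obtain $\cA$ and $c$. Write $Z'=\cut(\cA)\supseteq Z$. We turn every $A\in\cA$ with $\partial A\ne\emptyset$ into a gate $\Gamma_A$, by bundling the edges $e\in\partial A$ according to $c(e_A)$. These gates depend on the distribution, but not on its outcome $x$. All sums over $A$ below range over them.

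Now fix $x$, and with it $S$. For each $A$ define
$$F=\{e\in\partial A:e_A\in S\},\qquad F'=\{e\in\partial A:c(e_A)\in S\}.$$
Let $d_A$ be the size of the symmetric difference of $F$ and $F'$, and let $w_A$ be the number of edges between $A\cap S$ and $A\setminus S$. Let $y\in\cC$ be a circulation whose profile at $\Gamma_A$ is nearest to that of $x$. Since $y(A\cap S)=0$, we have $y_F(A)\le w_A$. Since $F'$ is a union of bundles,
$$|\partial A|\viol_{\Gamma_A}(x)\ge x_{F'}(A)-y_{F'}(A)\ge x_F(A)-y_F(A)-2d_A\ge x_F(A)-w_A-2d_A .$$
We sum this over $A$. An edge of $Z'$ with both endpoints in $S$ is counted twice with opposite signs, so the terms $x_F(A)$ add up to $x_{Z'}(S)\ge x_Z(S)-|\partial S\cap(Z'\setminus Z)|$. The terms $w_A$ add up to at most $|\partial S\setminus Z'|$. Therefore
$$\sum_A|\partial A|\viol_{\Gamma_A}(x)\ge x_Z(S)-|\partial S\setminus Z|-2\sum_Ad_A .$$

An edge $e$ is counted in $d_A$ only if $S$ separates $e_A$ from $c(e_A)$. By Lemma \ref{lem:decomp} we thus have $\E\sum_Ad_A\le3\alpha M=\epsilon M/8$. Together with (\ref{eq:gain}) this gives
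$$\sum_A|\partial A|\cdot\E[\viol_{\Gamma_A}(x)]\ge\epsilon M/4 .$$
As $\sum_A|\partial A|=2|Z'|\le2bJ^kM$, one of the gates has expected violation at least $\epsilon/(8bJ^k)$. Violations are non-negative, so removing the conditioning loses at most a factor of $L$.
\end{proof}

\par\noindent{\bf Proof of Lemma \ref{lem:gates}.}~Consider the finite zero-sum game in which one player chooses a gate $\Gamma$, the other chooses an $\epsilon$-far orientation $x$, and the first player gains $\viol_\Gamma(x)$. By Lemma \ref{lem:onegate} and the minimax theorem, the first player has a mixed strategy $\cD$ that guarantees an expected gain of $\beta$.\hfill\rule{2mm}{2mm}

\subsection{Algorithm}

\begin{algorithm}[H]
\caption{}\label{alg:main}
\textbf{Input:} graph $G$, parameter $\epsilon$, oracle to $x$.\\
\textbf{Output:} ``accept'' or ``reject''.
\begin{algorithmic}[1]
\STATE $t\longleftarrow\lceil4/\beta\rceil$ and $s\longleftarrow\lceil Q(40t/\beta)^2\rceil$
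\FOR{$t$ independent iterations}
\STATE Draw a gate $\Gamma=(A;F_1,\dots,F_Q)$ from the distribution $\cD$ of Lemma \ref{lem:gates}
\STATE Query $s$ independent uniformly random edges of $\partial A$
\STATE {\bf for all} $j\in[Q]$ {\bf do} $p_j\longleftarrow$ (samples in $F_j$ leaving $A$ $-$ samples in $F_j$ entering $A$)$/s$
\ENDFOR
\STATE {\bf if} in some iteration $p$ is at $\ell_1$ distance more than $\beta/4$ from $\cC^\Gamma$ {\bf then} reject {\bf else} accept
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm \ref{alg:main} is a non-adaptive $\epsilon$-test for $G$, and its query complexity is $2^{O(\sqrt{\epsilon^{-1}\log m\log\log m})}$.
\end{theorem}

\begin{proof}
The queries do not depend on $x$. Their number is $ts=O(Q/\beta^5)$, which is within the stated bound by Observation \ref{ob:params}.

Fix an iteration and its gate. The vector $p$ is an unbiased estimate of $x^\Gamma$, and $p_j$ has variance at most $|F_j|/(s|\partial A|)$. By the Cauchy--Schwarz inequality, $\E\|p-x^\Gamma\|_1\le\sqrt{Q/s}\le\beta/(40t)$. Markov's inequality and a union bound then show that with probability at least $9/10$, all iterations have $\|p-x^\Gamma\|_1\le\beta/4$.

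If $x$ is Eulerian, then $x^\Gamma\in\cC^\Gamma$ for every gate, so under this event the algorithm accepts. If $x$ is $\epsilon$-far, then by Lemma \ref{lem:gates} and the bound $\viol_\Gamma(x)\le1$, each iteration draws a gate of violation larger than $\beta/2$ with probability at least $\beta/2$. Such a gate is drawn at least once with probability at least $1-e^{-2}$. Hence the algorithm rejects with probability at least $9/10-e^{-2}>2/3$.
\end{proof}

\section{The Computational Complexity of the Tests}\label{sec:running}

Each of the tests has a preprocessing stage, which depends only on $G$ and $\epsilon$, and a stage in which the answers are examined.

Algorithm \ref{alg:onesided} can be run entirely in polynomial time. Its last line is a maximum flow computation. The cuts in Observation \ref{ob:levels} can be found by the $O(\log m)$-approximation algorithm for sparsest cut \cite{LR}. This multiplies the bound on $|Z_i|$ by $O(\log m)$, which does not affect the bound of Theorem \ref{thm:onesided}.

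In Algorithm \ref{alg:main}, the distance of $p$ from $\cC^\Gamma$ is the value of a linear program of size polynomial in $m$. The distribution $\cD$, however, is an optimal strategy in a game of exponential size. It can be computed from $G$ without making any queries, but we do not know how to do so in polynomial time.

\section{Lower Bound for 1-Sided Tests}\label{sec:lower}

We now show that Theorem \ref{thm:onesided} is nearly optimal for bounded degree graphs. The graph is a cyclic tube whose length and width are both about $\sqrt m$. The orientation is a sum of random walks along the tube, of which about half go all the way around, while the others begin and end at random layers. A $1$-sided test will have to come close to an endpoint of one of the walks in order to reject.

\subsection{The graph}

Let $d$ be a large integer, and set $n=2^d$ and $B=12d$.

\begin{definition}
The {\em skeleton} is the digraph whose {\em nodes} are the pairs $(i,w)$ with $i\in\mathbb Z_{4n}$ and $w\in\{0,1\}^d$. For every $i$ and every $a_0\dots a_d\in\{0,1\}^{d+1}$ it has a {\em link} from $(i,a_0\dots a_{d-1})$ to $(i+1,a_1\dots a_d)$. We say that this link, and the nodes $(i,w)$, are in {\em layer} $i$.

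The graph $G$ is obtained by replacing every node with a torus $C_{4B}\times C_{4B}$, and every link with $2B$ disjoint paths of $B$ edges each. The $8B$ path ends that arrive at a torus are attached to its $4B$ diagonal vertices, two to each.
\end{definition}

All degrees of $G$ are $2$, $4$ or $6$. There are $4n^2$ nodes and $8n^2$ links, so $m=4n^2\cdot32B^2+8n^2\cdot2B^2=144n^2B^2$.

\begin{observation}\label{ob:torus}
Suppose that the $8B$ edges attached to a torus carry values in $[-1,1]$, with zero net inflow. Then the edges of the torus can be given values in $[-1,1]$ so that the divergence vanishes at all of its vertices. If the given values are $\pm1$, then the new ones can be chosen to be $\pm1$.
\end{observation}

\begin{proof}
Each diagonal vertex receives a net amount in $[-2,2]$. It distributes this amount evenly over its row, sending half of every share in each direction around the cycle. A row edge then carries at most $1$. In every column the shares sum to zero, and their absolute values sum to at most $2$. So they can be cancelled along the column, with at most $1$ on each edge. For the last claim, identify the outer ends of the attached edges and apply Lemma \ref{lem:integral}.
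\end{proof}

An assignment of an integer {\em load} $\lambda\in\{0,\dots,B\}$ to every link defines an orientation of $G$, as follows. On a link of load $\lambda$, the first $B+\lambda$ paths are directed forward and the others backward, giving a net flow of $2\lambda$. Each torus is oriented by a fixed rule that depends only on the loads of its four links. When the incoming and outgoing loads have the same sum, the rule balances all vertices of the torus, which is possible by Observation \ref{ob:torus}.

\subsection{The distribution}

A cyclic string $z\in\{0,1\}^{\mathbb Z_{4n}}$ defines a {\em tour} of the skeleton, which passes through the nodes $(i,z_i\dots z_{i+d-1})$. Its link in layer $i$ is determined by $z_i\dots z_{i+d}$. A uniformly random tour thus contains any given link with probability $1/(2n)$.

\begin{definition}
The random orientation $x$ is generated by $N=2nd$ independent {\em particles}.
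\begin{itemize}
\item Each particle has a uniformly random tour, and a type that is chosen independently of it.
\item With probability $1/2$ the particle is {\em closed}, and uses all links of its tour.
\item For every $0\le s<n$, with probability $1/(2n)$ the particle is {\em open with start $s$}. It then uses the links of its tour in layers $s,\dots,s+2n-1$. Its {\em endpoints} are the nodes of the tour in layers $s$ and $s+2n$, and its {\em completion} is the set of unused links of the tour.
\end{itemize}
The load of a link is the number of particles that use it, truncated at $B$, and $x$ is the orientation defined by these loads.
\end{definition}

We call an outcome {\em typical} if no link lies on more than $6d$ of the tours, at most $2N/3$ particles are closed, and no node is an endpoint of more than two particles. No truncation occurs in a typical outcome.

\begin{lemma}\label{lem:typical}
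The outcome is typical with probability $1-o(1)$, and in a typical outcome $x$ is $\frac1{3000}$-far. In addition, the maximum number of tours through a node has expectation at most $13d$.
\end{lemma}

\begin{proof}
The number of tours through a link is binomial with mean $d$. By the Chernoff bound it exceeds $6d$ with probability at most $2^{-6d}$. So the first condition fails with probability at most $8n^{-4}$, and the expected maximum over the nodes is at most $12d+8n^{-4}N\le13d$. The second condition also holds with probability $1-o(1)$ by the Chernoff bound. A given node is an endpoint of a given particle with probability at most $1/(2n^2)$, so the third condition fails with probability at most $4n^2(d/n)^3=o(1)$.

For a layer and a position $p\in[B]$, consider the {\em cross-section} consisting of the $p$'th edges of all paths in that layer. Any two cross-sections together form a cut, so an Eulerian orientation sends the same net flow through all of them. In a typical outcome, $x$ sends $2N$ through each cross-section in layers $n,\dots,2n-1$, and at most $4N/3$ through each one in layers $3n,\dots,4n-1$. Match these cross-sections in $nB$ disjoint pairs. At least $N/3$ edges must be reversed in every pair, for a total of $nBN/3=m/2592$.
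\end{proof}

\subsection{Proving the lower bound}

Fix a deterministic adaptive algorithm that makes $q\le n/(10^4d^2)$ queries. We give it some extra information. A query to a torus edge reveals the loads of the four links at its node. A query to a path edge reveals the loads of the four links at the tail of its link. Let $F_t$ be the set of links revealed by the first $t$ queries, and let $F=F_q$. Then $|F|\le4q$, and $F_t$ is determined by the loads on $F_{t-1}$.

\begin{definition}[Exposed node]
For a node $v$ in layer $i$ and a set $T$ of links, let $p(v,T)$ be the probability that a uniformly random tour through $v$ contains a link of $T$ in one of the layers $i-d,\dots,i+d-1$. We say that $T$ {\em exposes} $v$ if $p(v,T)>1/8$.
\end{definition}

A single link $a$ is relevant to the nodes of $2d$ layers, and in each of them the values $p(v,\{a\})$ sum to $n/(2n)=1/2$. Hence
\begin{equation}\label{eq:expose}
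\sum_vp(v,\{a\})=d ,
\end{equation}
and so $F$ exposes at most $8d|F|\le32dq$ nodes.

\begin{observation}\label{ob:completion}
Condition on a particle being open with start $s$ and on the links that it uses, and let $u,v$ be its endpoints. Then its completion meets a fixed set $T$ of links with probability at most $p(u,T)+p(v,T)+|T|/(2n)$. In particular, if $|T|\le4q$ and $T$ exposes neither endpoint, then this probability is at most $1/2$.
\end{observation}

\begin{proof}
The conditioning fixes $z_s,\dots,z_{s+2n+d-1}$, and leaves the other bits uniform. The first $d$ links of the completion are distributed as in a random tour through the endpoint in layer $s+2n$. The last $d$ links are distributed as in a random tour through the endpoint in layer $s$. Every other link of the completion depends only on unfixed bits, and so is uniform in its layer.
\end{proof}

\begin{lemma}\label{lem:hidden}
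The probability that $F$ exposes an endpoint of some open particle is at most $1/10$.
\end{lemma}

\begin{proof}
Let $X_{j,s}$ be the event that particle $j$ is open with start $s$, and that $F$ exposes one of its endpoints. Let $Y_{j,s}$ be the event that particle $j$ is closed, and that $F$ exposes the node of its tour in layer $s$ or the one in layer $s+2n$.

Condition on particle $j$ being open with start $s$, on the links that it uses, and on all other particles. This determines the run of the algorithm. Suppose that $X_{j,s}$ holds, and let $t\ge1$ be the first time at which $F_t$ exposes an endpoint of $j$. By Observation \ref{ob:completion}, the completion of $j$ avoids $F_{t-1}$ with probability at least $1/2$. When it does, making $j$ closed changes no load on $F_{t-1}$. The algorithm then makes the same first $t$ queries, and so $Y_{j,s}$ holds in the modified outcome.

The type of $j$ is independent of everything else, so we have shown that
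$$\Pr[X_{j,s}\mid j\mbox{ is open with start }s]\le2\Pr[Y_{j,s}\mid j\mbox{ is closed}].$$
Equivalently, $\Pr[X_{j,s}]\le(2/n)\Pr[Y_{j,s}]$. In any outcome, the number of events $Y_{j,s}$ that hold is at most the number of exposed nodes times the maximum number of tours through a node. By Lemma \ref{lem:typical},
$$\sum_{j,s}\Pr[X_{j,s}]\le\frac2n\cdot32dq\cdot13d\le\frac1{10}.$$
\end{proof}

\begin{lemma}\label{lem:extend}
If the outcome is typical and $F$ exposes no endpoint, then some Eulerian orientation agrees with $x$ on all queried edges.
\end{lemma}

\begin{proof}
Keep the used links of all particles, and draw a fresh completion for each open particle, as in Observation \ref{ob:completion}. Every node is an endpoint of at most two particles. So by that observation and (\ref{eq:expose}), the expected number of completions containing a given link is at most $2d+N/(2n)=3d$.

Now condition every completion on avoiding $F$. Each of these events has probability at least $1/2$, so the expectation is at most $6d$ after the conditioning. Adding these expectations to the loads gives real loads $\lambda'\in[0,B]$. They agree with the original loads on $F$. They also form a circulation on the skeleton, because they are an average of sums of full tours.

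Define a flow $y$ on $G$ as follows. On the paths of the links in $F$, let $y=x$. On any other link, send $\lambda'/B$ forward along each path. Every link now carries a net flow of $2\lambda'$, so every torus has zero net inflow. A torus containing a queried edge has all four of its links in $F$. It is therefore balanced by $x$, and we let $y=x$ on it. The other tori are filled in by Observation \ref{ob:torus}. Then $y\in\cC$ agrees with $x$ on all queried edges, and Lemma \ref{lem:integral} completes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
For all large enough $d$, every $1$-sided $\frac1{3000}$-test for $G$ makes more than $n/(10^4d^2)=\Omega(\sqrt m/\log^3m)$ queries, even if it is adaptive.
\end{theorem}

\begin{proof}
Suppose that a $1$-sided test makes at most $n/(10^4d^2)$ queries. By Lemma \ref{lem:typical} it rejects the random orientation $x$ with probability at least $2/3-o(1)$. We can therefore fix its coins to obtain a deterministic algorithm that accepts all Eulerian orientations, and rejects $x$ with probability at least $2/3-o(1)$. By Lemmas \ref{lem:typical}, \ref{lem:hidden} and \ref{lem:extend}, with probability at least $9/10-o(1)$ the answers that it receives are those of an Eulerian orientation, in which case it accepts. This is a contradiction. The asymptotic form of the bound follows from $\sqrt m=144nd$ and $d\le\log m$.
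\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Awerbuch} B.~Awerbuch. Complexity of network synchronization. {\em J. ACM}, 32(4), 1985.

\bibitem{BLR} M.~Blum, M.~Luby and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. {\em J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{CFLMN} S.~Chakraborty, E.~Fischer, O.~Lachish, A.~Matsliah and I.~Newman. Testing $st$-connectivity. In {\em APPROX-RANDOM}, 2007.

\bibitem{CKP} S.~Chakraborty, A.~Kamath and R.~Pratap. Testing uniformity of stationary distribution. arXiv:1302.5366, 2013.

\bibitem{FGL} E.~Fischer, Y.~Goldhirsh and O.~Lachish. Testing formula satisfaction. In {\em SWAT}, 2012.

\bibitem{FLMNY} E.~Fischer, O.~Lachish, A.~Matsliah, I.~Newman and O.~Yahalom. On the query complexity of testing orientations for being Eulerian. {\em ACM Trans. Algorithms}, 8(2), 2012. Preliminary version in {\em APPROX-RANDOM}, 2008.

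\bibitem{GVY} N.~Garg, V.~V. Vazirani and M.~Yannakakis. Approximate max-flow min-(multi)cut theorems and their applications. {\em SIAM J. Comput.}, 25(2), 1996.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. {\em J. ACM}, 45(4), 1998.

\bibitem{HLNT} S.~Halevy, O.~Lachish, I.~Newman and D.~Tsur. Testing orientation properties. ECCC Report TR05-153, 2005.

\bibitem{KVV} R.~Kannan, S.~Vempala and A.~Vetta. On clusterings: good, bad and spectral. {\em J. ACM}, 51(3), 2004.

\bibitem{LR} T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. {\em J. ACM}, 46(6), 1999.

\bibitem{Moitra} A.~Moitra. Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size. In {\em FOCS}, 2009.

\bibitem{Newman02} I.~Newman. Testing membership in languages that have small width branching programs. {\em SIAM J. Comput.}, 31(5), 2002.

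\bibitem{NewmanSurvey} I.~Newman. Property testing of massively parametrized problems -- a survey. In {\em Property Testing}, LNCS 6390, 2010.

\bibitem{Racke} H.~R\"acke. Optimal hierarchical decompositions for congestion minimization in networks. In {\em STOC}, 2008.

\bibitem{RS} R.~Rubinfeld and M.~Sudan. Robust characterizations of polynomials with applications to program testing. {\em SIAM J. Comput.}, 25(2), 1996.

\bibitem{SW} T.~Saranurak and D.~Wang. Expander decomposition and pruning: faster, stronger, and simpler. In {\em SODA}, 2019.

\bibitem{Schrijver} A.~Schrijver. {\em Theory of Linear and Integer Programming}. Wiley, 1986.

\end{thebibliography}

\end{document}
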